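\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{TA}{Theorem~\ref{closed}}
\newtheorem*{TB}{Theorem~\ref{punctured}}
\newtheorem*{TC}{Theorem~\ref{subdivision}}
\newtheorem*{TD}{Theorem~\ref{size}}
\newtheorem*{TE}{Theorem~\ref{general}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Op}{Op}

\newcommand{\closedtext}{Let $X$ be a nonpositively curved cubulation of a closed PL manifold. The inclusion $DF_m(X)\hookrightarrow F_m(X)$ is a homotopy equivalence if and only if $m<\sys(X)$.}

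\newcommand{\puncturedtext}{Let $X$ be a nonpositively curved cubulation of a closed PL manifold, let $P$ be a set of vertices, and put $s=\sys(X,P)$. The inclusion $DF_m(X_P)\hookrightarrow F_m(X\setminus P)$ is a homotopy equivalence for $m<s$, and is not one for $m>s$. If $s$ is attained by a path with both ends in $P$, then it is not one for $m=s$ either.}

\newcommand{\subdivisiontext}{For every cube complex $K$ and all $m\le n+1$, the inclusion $DF_m(K^{[n]})\hookrightarrow F_m(K)$ is a homotopy equivalence. If $K$ is a single cube of any positive dimension, it is not one for any $m>n+1$.}

\newcommand{\sizetext}{There are absolute constants $c,C>0$ such that, for all $g\ge2$ and $m\ge2$,
\[
c\Big(g+\frac{gm^2}{\log^2 g}\Big)\le N(g,m)\le C\Big(g+\frac{gm^2}{\log^2 g}\Big).
\]}

\newcommand{\generaltext}{Let $X$ be a connected nonpositively curved cube complex. The inclusion $DF_m(X)\hookrightarrow F_m(X)$ is a homotopy equivalence provided that
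\begin{enumerate}
\item any two disjoint singular half-spaces of the universal cover are separated by at least $m-1$ pairwise disjoint hyperplanes, their own bounding hyperplanes included, and
\item $\sys(X)\ge m+1$.
\end{enumerate}}

\title{Sharp discrete models for configuration spaces\\ of surfaces and cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wawrykow showed that, for one family of finely subdivided square tilings, the configuration space of $m$ points in a surface is homotopy equivalent to the complex of $m$-tuples of disjoint cells. We determine exactly when the inclusion of this complex is a homotopy equivalence, for every nonpositively curved cubulation of a closed PL manifold of any dimension: it is one if and only if $m$ is less than the combinatorial systole. We also treat punctured manifolds, and we extend Abrams's theorem on graphs to nonpositively curved cube complexes. With no curvature assumption, we prove Wawrykow's conjecture on subdivided cube complexes, removing its hypotheses and obtaining the optimal bound. Finally, we show that the smallest cubulation of a genus $g$ surface that models $m$ points has on the order of $g+gm^2/\log^2g$ squares.
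\end{abstract}

\section{Introduction}

We give an exact criterion for a nonpositively curved cubulation of a closed surface, or of a closed manifold of any dimension, to provide a discrete model of configuration space. Write $F_m(X)$ for the space of ordered $m$-tuples of distinct points of $X$. If $X$ is a finite cube complex, then $F_m(X)$ contains the \emph{discrete configuration space}
\[
DF_m(X):=\bigcup\big\{\sigma_1\times\dots\times\sigma_m \;\big|\; \sigma_1,\dots,\sigma_m\text{ are pairwise disjoint closed cubes of }X\big\}.
\]
Wawrykow \cite[Theorem 1.1]{W} considered a surface of genus $g\ge1$ glued from $2g-1$ squares with a single corner point $p$, and cut each square into $(n+1)^2$ smaller ones. For the resulting complex $K_{g,0}(n)$, and for the complex $K^*_{g,1}(n)$ left after deleting the open star of $p$, he proved that $DF_m\simeq F_m$ whenever $m\le n$.

It turns out that the subdivision, the translation structure, the number of cone points, and the dimension are all irrelevant. Say that a path \emph{has $\ell$ steps} if it is a concatenation of $\ell$ paths, each lying in one cube. The \emph{systole} $\sys(X)$ is the least number of steps in a loop that is not null-homotopic. For surfaces, this is known in graph theory as the face-width.

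\begin{thm}\label{closed}
\closedtext
\end{thm}

For a surface, orientable or not, the hypothesis says only that every vertex lies in at least four squares. In particular, cone points may be adjacent. The curvature hypothesis cannot be dropped; see Proposition \ref{bulb}.

To allow boundary, let $P$ be a set of vertices, called \emph{punctures}, and let $X_P$ be the union of the cubes that miss $P$. A path is \emph{essential} if it joins two distinct punctures or is a loop that is not null-homotopic in $X$. Let $\sys(X,P)$ be the least number of steps in an essential path.

\begin{thm}\label{punctured}
\puncturedtext
\end{thm}

These theorems contain both cases of Wawrykow's theorem and show that its range $m\le n$ is exact; see Corollary \ref{wawrykow}.

Let $K^{[n]}$ be the subdivision of a cube complex $K$ that cuts every edge into $n$ parts. Wawrykow conjectured that $DF_m(K^{[n]})\simeq F_m(K)$ for $m\le n$, provided that $K$ is pure and is framed away from codimension two \cite[Conjecture 5.3]{W}. Neither proviso is needed, and one more point fits.

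\begin{thm}\label{subdivision}
\subdivisiontext
\end{thm}

He also argued heuristically that his tilings, which use $(2g-1)(m+1)^2$ squares for $m$ points, are the smallest available to his method \cite[Section 5.2]{W}. Let $N(g,m)$ be the least number of squares in any cubulation $X$ of the closed orientable surface of genus $g$ for which $DF_m(X)\hookrightarrow F_m(X)$ is a homotopy equivalence.

\begin{thm}\label{size}
\sizetext
\end{thm}

The symmetric group $S_m$ acts freely on all of these polyhedral pairs. Hence, whenever one of our inclusions is a homotopy equivalence, the unordered discrete space is a strong deformation retract of the unordered configuration space, and the retraction lifts to an $S_m$-equivariant one.

\emph{Earlier work:} The model $DF_m$ was established for graphs by Abrams \cite{A}, and his hypotheses were sharpened by Kim, Ko, and Park \cite{KKP} and by Prue and Scrimshaw \cite{PS}. Alvarado-Gardu\~no and Gonz\'alez \cite{AG} extended it to no-$k$-equal spaces of graphs. In higher dimensions, An, Drummond-Cole, and Knudsen \cite{ADK} recover $F_m$ as a colimit of discrete spaces over subdivisions. The case of a rectangle follows from work of Plachta \cite{P} and of Alpert, Bauer, Kahle, MacPherson, and Spendlove \cite{ABKMS} on hard squares; see also \cite{GKW}.

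\subsection{Connections to graphs and hard squares}

For graphs one must also keep the vertices of valence other than two far apart. Their higher dimensional counterparts are the \emph{singular half-spaces} of Definition \ref{singular}. Closed manifolds have none, which is why Theorem \ref{closed} has only one condition.

\begin{thm}\label{general}
\generaltext
\end{thm}

In dimension one this is the sharpened form of Abrams's theorem proved in \cite{KKP,PS}.

Like Wawrykow, we pass from points to discrete configurations through a space of hard cubes. For the first step we study the least distance between two points of a configuration, as in \cite{BBK,P,W}, using the Morse theory of Bestvina and Brady \cite{BB}. For the second we use the radial retraction of \cite{ABKMS}.

The new difficulty is that a cluster of points may cover many cone points, so it cannot be spread out by scaling in polar coordinates. We instead \emph{contract} the cluster, one hyperplane at a time, and show that each contraction has contractible fibers. This is modeled on the fact that geodesic contraction in a nonpositively curved PL manifold is cell-like; see Davis and Januszkiewicz \cite{DJ}.

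\subsection{Outline}

Section \ref{sec:cubes} sets up the geometry of cube complexes. Section \ref{sec:hard} compares points with hard cubes. Section \ref{sec:discrete} compares hard cubes with discrete configurations and proves Theorems \ref{general} and \ref{subdivision}. Section \ref{sec:optimal} shows that short essential paths are obstructions, which completes Theorems \ref{closed}, \ref{punctured}, and \ref{size}. Section \ref{sec:remarks} discusses the hypotheses and what remains open.

\section{Cube Complexes}\label{sec:cubes}

In this section we prove two lemmas about small clusters and then compute the first variation of distance in a CAT(0) cube complex.

As in \cite{W}, the cubes of a cube complex are embedded, and two cubes meet in a common face or not at all. Cube complexes other than universal covers are finite, and cubes are closed unless we call them open. The \emph{carrier} of a point is the smallest cube containing it. The \emph{open star} of a vertex $v$ is the contractible set of points whose carriers contain $v$. A \emph{cubulation of a closed PL manifold} is a connected cube complex of positive dimension whose vertex links are PL spheres.

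A cube complex is \emph{nonpositively curved} if its vertex links are flag complexes. The universal cover of a connected one is then CAT(0). Conversely, the quotient of a CAT(0) cube complex by a free cocompact action is a cube complex in our sense, provided that no path with two steps joins distinct points of an orbit.

Any path with $\ell$ steps that is closed, or whose ends are vertices, can be \emph{straightened}: slide each junction to a common vertex of the two cubes involved, replace each step by a segment, and delete constant steps.

\subsection{Small clusters}

When working with $K^{[n]}$, we give the cubes of $K$ side length $n$ and measure lengths with the $l^\infty$-norm in each cube.

\begin{lem}\label{star}
If a finite metric tree of total length less than $n$ is mapped to $K$ piecewise linearly without increasing lengths, then its image lies in the open star of a vertex of $K$.
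\end{lem}

\begin{proof}
The midpoint of a longest path in the tree is less than $n/2$ from every point of the tree. Its image is within $n/2$ of a vertex $v$ of its carrier. Define $\rho(x)=\|x-v\|_\infty$ on cubes containing $v$, and $\rho(x)=n$ on all other cubes. This function is well defined and $1$-Lipschitz on each cube. So the image lies in $\{\rho<n\}$, which is the open star of $v$.
\end{proof}

\begin{lem}\label{lift}
Let $X$ be connected, let $m<\sys(X,P)$, and let $\sigma_1,\dots,\sigma_m$ be cubes of $X$. Put $\sigma_p=\{p\}$ for $p\in P$, and join two indices in $\{1,\dots,m\}\sqcup P$ if their cubes meet. Each component of this graph contains at most one puncture. Moreover, the cubes have lifts to the universal cover that meet whenever the cubes do.
\end{lem}

\begin{proof}
A shortest path in the graph between distinct punctures would give an essential path with at most $m$ steps. Now choose the lifts along a spanning forest. Any other edge closes a simple cycle, which gives a loop with at most $m$ steps. This loop is null-homotopic, so the lifts at the two ends of that edge also meet.
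\end{proof}

Since two cubes have connected intersection, a given lift of one meets at most one lift of the other.

\subsection{Half-spaces and distance}

Let $Y$ be the universal cover of a connected nonpositively curved cube complex. We recall the standard description of $Y$ by half-spaces \cite{Sa,R}. Each hyperplane splits the vertex set into two \emph{half-spaces} $h$ and $h^*$. Let $x\mapsto x_h$ be the function that is affine on each cube, equals $\frac12$ on $h$, and equals $-\frac12$ on $h^*$. These coordinates identify $Y$ with the set of families $x_h\in[-\frac12,\frac12]$ that agree with some vertex in all but finitely many places and satisfy
\begin{equation}\label{pocset}
x_{h^*}=-x_h,\qquad\qquad h\subsetneq k\ \Longrightarrow\ x_h=-\tfrac12\ \text{ or }\ x_k=\tfrac12 .
\end{equation}
Two cubes are disjoint if and only if a hyperplane separates them. Finitely many half-spaces that meet pairwise have a common vertex.

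Define
\[
d(x,y):=\max\Big\{\sum_{l=1}^q (y_{h_l}-x_{h_l})\;\Big|\; q\ge0,\ h_1\supsetneq\dots\supsetneq h_q\Big\}.
\]
This is a metric invariant under deck transformations: it is symmetric because one can take complements, and the triangle inequality is immediate. On vertices it is the usual $l^\infty$-metric; see \cite{G}. On a product of two cubes it is the maximum of finitely many affine functions. Points with disjoint carriers are at distance at least $1$.

A \emph{direction} at $x$ is a half-space that is maximal among those with $x_h<\frac12$. Thus the directions are the half-spaces whose coordinates can be increased by a small move from $x$. Let $\Lambda_x$ be the finite flag complex whose simplices are the sets of pairwise intersecting directions. It is the link of the point $x$, that is, the join of the link of the carrier of $x$ with one $0$-sphere $\{h,h^*\}$ for each hyperplane crossing the carrier.

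Let $T_x$ be the cone of nonnegative vectors $\xi=(\xi_h)$ supported on a simplex of $\Lambda_x$. By \eqref{pocset}, the formula
\[
(x+\xi)_h:=x_h+\xi_h-\xi_{h^*}
\]
identifies a neighborhood of $0$ in $T_x$ with a neighborhood of $x$. For a direction $a$, let $D(a)$ be the set of directions disjoint from $a$, and put
\[
b_a(\xi):=\max_{e\in D(a)}\xi_e-\xi_a ,
\]
where an empty maximum is $0$. At most one of the two terms is nonzero.

For $x\ne y$, call a chain $h_1\supsetneq\dots\supsetneq h_q$ \emph{tight} if it attains $d(x,y)$ and all its terms $y_{h_l}-x_{h_l}$ are positive. Let $R(x,y)$ be the set of pairs $(h_1,h_q^*)$ coming from tight chains.

\begin{lem}\label{variation}
If $(a,a')\in R(x,y)$, then $a$ is a direction at $x$ and $a'$ is a direction at $y$. For all sufficiently small $\xi\in T_x$ and $\eta\in T_y$,
\[
d(x+\xi,y+\eta)=d(x,y)+\max_{(a,a')\in R(x,y)}\big(b_a(\xi)+b_{a'}(\eta)\big).
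\]
\end{lem}

\begin{proof}
Write $x'=x+\xi$ and $y'=y+\eta$, and consider a tight chain. Its members satisfy $y_{h_l},y'_{h_l}>-\frac12$ and $x_{h_l},x'_{h_l}<\frac12$. So \eqref{pocset} gives
\begin{equation}\label{frozen}
y_k=y'_k=\tfrac12\ \text{ if }k\supsetneq h_q,\qquad x_k=x'_k=-\tfrac12\ \text{ if }k\subsetneq h_1 .
\end{equation}
If some $k\supsetneq h_1$ had $x_k<\frac12$, adding it to the chain would increase the sum. Hence $a=h_1$ is a direction at $x$, and by symmetry $a'=h_q^*$ is a direction at $y$. By \eqref{frozen}, passing from $(x,y)$ to $(x',y')$ changes the sum over the chain by $(\xi_{a^*}-\xi_a)+(\eta_{a'^*}-\eta_{a'})$.

Only finitely many half-spaces contribute near $(x,y)$, so $d(x',y')$ is attained on a chain that also attains $d(x,y)$. Such a chain consists of a tight chain together with half-spaces $k$ for which $x_k=y_k$. By \eqref{frozen}, these lie above $h_1$ or below $h_q$.

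The term of a half-space $k\supsetneq h_1$ is $y'_k-x'_k=\xi_{k^*}$. Distinct directions are incomparable, so at most one such term in a chain is nonzero, and the best choice contributes $\max\{\xi_e\mid e\in D(a),\ e\ne a^*\}$. If $a^*$ is a direction then $D(a)=\{a^*\}$, and otherwise $\xi_{a^*}=0$. In both cases the total change at the top of the chain is $b_a(\xi)$. Likewise the change at the bottom is $b_{a'}(\eta)$.
\end{proof}

\begin{defn}\label{singular}
Let $\sigma$ be a cube of $Y$ and let $a$ be a vertex of $\lk(\sigma)$. Write $\Op(\sigma,a)$ for the full subcomplex of $\lk(\sigma)$ on the vertices that are neither equal nor adjacent to $a$. The vertex $a$ determines a cube $\sigma\times[0,1]$, and hence a hyperplane through $\sigma\times\{\frac12\}$. If $\Op(\sigma,a)$ is not contractible, we call the side of this hyperplane containing $\sigma$ a \emph{singular half-space}. The empty space does not count as contractible.
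\end{defn}

In a tree, $\Op(v,a)$ is a set of $\deg(v)-1$ points, so singular half-spaces come exactly from the vertices of valence other than two.

\begin{prop}\label{nosingular}
If $Y$ covers a cubulation of a closed PL manifold, then it has no singular half-spaces.
\end{prop}

\begin{proof}
The link of $\sigma$ is a flag PL sphere. The closed star of $a$ in it is therefore a full subcomplex, whose complement deformation retracts onto $\Op(\sigma,a)$. This star is a PL ball of full dimension, so its complement is the interior of a ball by Newman's theorem \cite[Corollary 3.13]{RS}.
\end{proof}

\section{Hard Cube Configuration Spaces}\label{sec:hard}

We now show that points can be thickened to unit cubes without changing the homotopy type of configuration space. We do this first for nonpositively curved complexes, and then for a single cell of $K^m$ with $K$ arbitrary.

Let $\tau:Z\to[0,1]$ be a PL function on a compact polyhedron. Near a point $z$, the space $Z$ is a cone and $\tau(z+\xi)=\tau(z)+\tau'(\xi)$ with $\tau'$ positively homogeneous. We call $\{\tau'>0\}$ the \emph{ascending cone} at $z$. The following is a version of the Morse lemma of \cite{BB}.

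\begin{lem}\label{morse}
If the ascending cone is contractible at every $z$ with $0<\tau(z)<1$, then $\{\tau=1\}\hookrightarrow\{\tau>0\}$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Subdivide so that $\tau$ is a simplicial map to a partition $0=r_0<r_1<\dots<r_q=1$, and let $Z_j=\{\tau\ge r_j\}$. Then $\{\tau>0\}$ deformation retracts onto $Z_1$.

Let $0<j<q$. For a simplex $\alpha$ at level $r_j$, put $L_\alpha=\lk(\alpha)\cap Z_{j+1}$. No simplex has vertices both above and below level $r_j$, so $L_\alpha$ is homotopy equivalent to the ascending cone at an interior point of $\alpha$. We obtain $Z_j$ from $Z_{j+1}$ by attaching the joins $\alpha*L_\alpha$ along $\partial\alpha*L_\alpha$, in order of increasing dimension of $\alpha$. Both joins are contractible, so each attachment is a homotopy equivalence.
\end{proof}

\subsection{Nonpositively curved complexes}

Let $a$ be a direction at $x\in Y$ and let $t\ge0$. Define $c_a^t:T_x\to T_x$, the \emph{push toward $a$}, by
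\[
(c_a^t\xi)_e:=\begin{cases}\max(\xi_e-t,\,0)&\text{if }e\in D(a),\\ \max(t-b_a(\xi),\,0)&\text{if }e=a,\\ \xi_e&\text{if $e$ is adjacent to $a$.}\end{cases}
\]
If the new $a$-coordinate is positive, then the new coordinates in $D(a)$ all vanish, so $c_a^t\xi$ does lie in $T_x$. The map is PL in $(\xi,t)$, and it changes each coordinate by at most $t$.

\begin{lem}\label{push}
The push has the following properties.
\begin{enumerate}
\item It lowers $b_a$ by exactly $t$, does not raise $b_e$ if $e$ is adjacent to $a$, and raises $b_e$ by at most $2t$ if $e\in D(a)$.
\item All its fibers are contractible, except possibly when $x_a=-\frac12$ and $a^*$ is singular.
\end{enumerate}
\end{lem}

\begin{proof}
The claim about $b_a$ follows by checking the cases $b_a(\xi)\ge0$ and $b_a(\xi)\le0$. If $e$ is adjacent to $a$, then $\xi_e$ is unchanged, and $a$, the only coordinate that can grow, is not in $D(e)$. The bound $2t$ holds because each coordinate changes by at most $t$.

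For the second statement we may assume $t>0$. Fix $\zeta\in T_x$ and put $s=b_a(\zeta)+t$. Every $\xi$ in the fiber over $\zeta$ has $b_a(\xi)=s$ and agrees with $\zeta$ on the neighbors of $a$. Let $\beta$ be the possibly empty simplex of neighbors of $a$ on which $\zeta$ is positive. There are three cases.

If $s\le0$, the fiber is a single point, with $\xi_a=-s$ and $\xi=0$ on $D(a)$.

If $s>t$, the fiber is given by $\xi_a=0$, by $\xi_e=\zeta_e+t$ for those $e\in D(a)$ with $\zeta_e>0$, and by $\xi_e\le t$ for the other $e\in D(a)$. Scaling these last coordinates to zero contracts it.

If $0<s\le t$, the fiber is given by $\xi_a=0$ and $\max_{e\in D(a)}\xi_e=s$. It is homeomorphic to the full subcomplex of $\lk_{\Lambda_x}(\beta)$ on the vertices in $D(a)$. When $x_a>-\frac12$, this is the single vertex $a^*$. When $x_a=-\frac12$, it is $\Op(\sigma,a)$, where $\sigma$ is the cube spanned by $\beta$ and the carrier of $x$. This is contractible unless $a^*$ is singular.
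\end{proof}

Call $(X,P,m)$ \emph{admissible} if $X$ is connected and nonpositively curved, $m<\sys(X,P)$, and one of the following holds:
\begin{itemize}
\item the universal cover $Y$ has no singular half-spaces; or
\item $P=\emptyset$ and condition 1 of Theorem \ref{general} holds.
\end{itemize}
For $x,y\in X$, let $\delta(x,y)$ be the minimum of $1$ and the distances between lifts of $x$ and $y$. Only lifts with intersecting carriers matter, so $\delta$ is PL. Define $\tau:X^m\to[0,1]$ by
\[
\tau(x_1,\dots,x_m):=\min\big\{1,\ \delta(x_i,x_j),\ \delta(x_i,p)\;\big|\; i\ne j,\ p\in P\big\}.
\]
Then $\{\tau>0\}=F_m(X\setminus P)$. The \emph{hard cube configuration space} is $SF_m(X,P):=\{\tau=1\}$.

We will use Smale's Vietoris theorem \cite{Sm} in the following form: a proper PL map of locally compact polyhedra with contractible fibers restricts to a weak homotopy equivalence over every open subset of the target.

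\begin{prop}\label{pointhard}
If $(X,P,m)$ is admissible, then $SF_m(X,P)\hookrightarrow F_m(X\setminus P)$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Fix a configuration with $\tau=r\in(0,1)$. By Lemma \ref{morse}, it suffices to show that its ascending cone $A$ is contractible.

Treat each puncture as an extra point $x_p=p$, whose displacement $\xi_p$ is always $0$. Lift all the points to $Y$ by applying Lemma \ref{lift} to their carriers, and keep the same names for the lifts. Call $\{i,j\}$ a \emph{contact} if $\delta(x_i,x_j)=r$. In that case $d(x_i,x_j)=r$, and every other lift of $x_j$ is at distance at least $1$ from $x_i$. So, on $T=T_{x_1}\times\dots\times T_{x_m}$, Lemma \ref{variation} gives
\begin{equation}\label{derivative}
\tau'(\xi)=\min_{\text{contacts }\{i,j\}}\ \max_{(a,a')\in R(x_i,x_j)}\big(b_a(\xi_i)+b_{a'}(\xi_j)\big).
\end{equation}

\emph{Step 1: base vertices.} We choose a vertex $o\in Y$ for each component of the graph of contacts. If the component contains a puncture, then it contains only one, and we take $o$ to be that puncture. In this case there are no singular half-spaces.

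Otherwise, consider the finitely many singular half-spaces $a^*$ such that $a$ is a direction at a point $x_i$ of the component and $(x_i)_a=-\frac12$. If two of them, coming from $x_i$ and $x_j$, were disjoint, then admissibility would give $d(x_i,x_j)\ge m-1$. But here $P=\emptyset$ and $m\ge2$, so $d(x_i,x_j)\le(m-1)r<m-1$. Hence these half-spaces meet pairwise, and we choose $o$ in all of them.

Call a pair $(i,a)$ \emph{inward} if $a$ is a direction at $x_i$ that contains the base vertex of the component of $i$. Punctures have no inward directions. Two inward directions at the same point both contain $o$, so they are adjacent. By the choice of $o$ and Lemma \ref{push}, every push toward an inward direction has contractible fibers.

\emph{Step 2: a map that shortens all contacts.} Number the inward pairs $0,1,\dots,N$ so that, within a component, $(i,e)$ comes before $(j,f)$ whenever
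\begin{equation}\label{order}
e\subsetneq f,\qquad\text{or}\qquad e=f\ \text{ and }\ (x_i)_e>(x_j)_e .
\end{equation}
This is possible because \eqref{order} is a strict partial order. If $(i,a)$ has number $\nu$, let $\Phi_\nu$ be the self-map of $T\times[0,\infty)$ that keeps the last coordinate $t$ and applies $c_a^{3^\nu t}$ to the $i$th factor. Let $\Phi$ be the composite of all the $\Phi_\nu$, and write $\Phi(\xi,t)=(c^t\xi,t)$. We claim that
\begin{equation}\label{shorten}
\tau'(c^t\xi)\le\tau'(\xi)-t .
\end{equation}

It suffices to show that each sum $b_a(\xi_i)+b_{a'}(\xi_j)$ in \eqref{derivative} drops by at least $t$. By Lemma \ref{push}, if $(i,a)$ is inward with number $\nu$, then $b_a(\xi_i)$ drops by at least $3^\nu t$. Write $(a,a')=(h_1,h_q^*)$ for a tight chain. Then $a^*\subseteq a'$, so at least one of $(i,a)$ and $(j,a')$ is inward. If both are, we are done.

By symmetry, suppose that $(j,a')$ is inward with number $\nu$ and that $(i,a)$ is not inward. The only pushes that can raise $b_a(\xi_i)$ come from inward pairs $(i,e)$ with $e\subseteq a^*\subseteq a'$. If $e=a'$, then $q=1$ and $e=h_1^*$, so tightness gives $(x_i)_e>(x_j)_e$. Thus all these pairs come before $(j,a')$. The sum therefore drops by at least
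\[
3^\nu t-2t\,(1+3+\dots+3^{\nu-1})=t,
\]
which proves \eqref{shorten}.

\emph{Step 3: contractibility.} The open set
\[
U:=\{(\zeta,t)\in T\times[0,\infty)\mid \tau'(\zeta)+t>0\}
\]
contracts along straight lines to $(0,1)$. Each $\Phi_\nu$ is a proper PL map with contractible fibers, so repeated use of Smale's theorem shows that $\Phi^{-1}(U)$ is contractible. Since $c^0$ is the identity, $\Phi^{-1}(U)$ contains $A\times\{0\}$. By \eqref{shorten}, it is contained in $A\times[0,\infty)$. Hence $A$ is a retract of $\Phi^{-1}(U)$, and so it is contractible.
\end{proof}

\subsection{Products of cubes}

Now let $K$ be any cube complex, with cubes of side length $n$. Fix cubes $\sigma_1,\dots,\sigma_m$ of $K$, and put $\Pi=\sigma_1\times\dots\times\sigma_m$. Since $\Pi$ is convex, the curvature of $K$ will play no role.

Suppose that $\sigma_i$ and $\sigma_j$ meet, where $i\ne j$. Choose coordinates $(u,u')$ on $\sigma_i$ and $(w,w')$ on $\sigma_j$, with values in $[0,n]$, so that the common face is given by $u'=0$ and by $w'=0$, and is glued by $u=w$. Let $E_{ij}$ be the set of affine functions
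\[
0,\qquad \pm(u_e-w_e),\qquad u'_e,\qquad w'_f,\qquad u'_e+w'_f ,
\]
and let $\delta_{ij}:\Pi\to\R$ be their maximum. Each of these functions vanishes when $x_i=x_j$, and $\delta_{ij}$ vanishes only then. There is a path from $x_i$ to $x_j$ of length at most $\delta_{ij}$: shrink $u'$ to $0$ and then grow $w'$ from $0$, at one constant speed, while moving from $u$ to $w$ at constant speed.

Let $\tau_\Pi$ be the minimum of $1$ and all the $\delta_{ij}$. Then $\{\tau_\Pi>0\}=F_m(K)\cap\Pi$, and we put $SF(\Pi):=\{\tau_\Pi=1\}$.

\begin{prop}\label{pointhardcell}
If $m\le n+1$, then $SF(\Pi)\hookrightarrow F_m(K)\cap\Pi$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Fix $\mathbf x\in\Pi$ with $\tau_\Pi(\mathbf x)=r\in(0,1)$, and join $i$ to $j$ if $\delta_{ij}(\mathbf x)=r$. The points in a component $I$ of this graph are connected by a tree of length at most $(m-1)r<n$. By Lemma \ref{star}, they lie in the open star of a vertex $v_I$. In particular, $v_I\in\sigma_i$ for all $i\in I$.

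Define a vector $\omega$ by $\omega_i=x_i-v_I$ for $i\in I$. Since $\|x_i-v_I\|_\infty<n$, it lies in the convex tangent cone of $\Pi$ at $\mathbf x$. If $i$ and $j$ are joined and $\lambda\in E_{ij}$ has $\lambda(\mathbf x)=r$, then $\lambda$ has derivative $r>0$ along $\omega$, because it vanishes at $x_i=x_j=v_I$. So the ascending cone is star-shaped about $\omega$, and Lemma \ref{morse} applies.
\end{proof}

\section{Discrete Configuration Spaces}\label{sec:discrete}

In this section we retract both kinds of hard cube space onto discrete configuration spaces. The next lemma isolates the argument of \cite[Theorem 3.5]{ABKMS}, which is also used in \cite{W}.

\begin{lem}\label{radial}
Let $Z$ be a cube complex, let $S\subseteq Z$ be closed, and let $Z_0\subseteq S$ be a subcomplex. Suppose that every open cube $C\not\subseteq Z_0$ that meets $S$ has the following properties, in coordinates centered at its barycenter.
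\begin{enumerate}
\item The set $S\cap C$ is defined by a nonempty finite list of conditions of the form ``$\lambda\ge0$ for some $\lambda\in E$,'' where each $E$ is a finite set of linear forms.
\item There is a vector $\omega$ tangent to $C$ on which all of these forms are positive.
\end{enumerate}
Then $S$ deformation retracts onto $Z_0$.
\end{lem}

\begin{proof}
For small $\epsilon>0$, the point $-\epsilon\omega$ lies in $C\setminus S$. Push $S\cap\overline C$ radially away from this point until it reaches $\partial C$. If $\lambda(z)\ge0$, then $\lambda(z+t(z+\epsilon\omega))\ge0$ for all $t\ge0$. So the motion stays in $S$ while it is in $C$, and it ends in $S$ because $S$ is closed. It fixes $S\cap\partial C$. Apply this to all such cubes in order of decreasing dimension.
\end{proof}

\begin{prop}\label{harddiscrete}
If $(X,P,m)$ is admissible, then $SF_m(X,P)$ deformation retracts onto $DF_m(X_P)$.
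\end{prop}

\begin{proof}
Points with disjoint carriers have $\delta=1$, so $DF_m(X_P)\subseteq SF_m(X,P)$. Let $C$ be the interior of $\sigma_1\times\dots\times\sigma_m$, and suppose that $C$ meets $SF_m(X,P)$ but does not lie in $DF_m(X_P)$. An interior point of a cube is at distance less than $1$ from each of its vertices, so no $\sigma_i$ contains a puncture. Hence some two of the $\sigma_i$ meet. Lift the cubes by Lemma \ref{lift}. Then $SF_m(X,P)\cap C$ is defined by the conditions $d(x_i,x_j)\ge1$, one for each pair of cubes that meet.

Consider such a pair, and write $x=x_i$ and $y=x_j$. No hyperplane separates the two cubes, so every term $y_h-x_h$ is less than $1$. By \eqref{frozen}, a member of a tight chain that is neither first nor last has term $1$. So a tight chain with sum at least $1$ has exactly two members $h\supsetneq k$, and $y_h=\frac12$ and $x_k=-\frac12$. Both terms lie strictly between $0$ and $1$, so the hyperplane of $h$ crosses $\sigma_i$ and that of $k$ crosses $\sigma_j$. Conversely, any $h\supsetneq k$ that cross the cubes in this way form a chain with sum $1+y_k-x_h$. Thus $d(x,y)\ge1$ if and only if $y_k-x_h\ge0$ for some such $h\supsetneq k$. This is property 1 of Lemma \ref{radial}.

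Let $H$ be the finite set of half-spaces whose hyperplanes cross one of the lifted cubes, and set
\[
u(h):=\#\{k\in H\mid k\supsetneq h\}-\#\{k\in H\mid k\subsetneq h\}.
\]
Since $u(h^*)=-u(h)$, there is a vector $\omega$ tangent to $C$ whose $h$-coordinate in the $i$th factor is $u(h)$ for every $h$ crossing $\sigma_i$. On it, the form $y_k-x_h$ takes the value $u(k)-u(h)>0$. This is property 2.
\end{proof}

\begin{TE}
\generaltext
\end{TE}

\begin{proof}
The triple $(X,\emptyset,m)$ is admissible, so Propositions \ref{pointhard} and \ref{harddiscrete} apply.
\end{proof}

We return to a product $\Pi=\sigma_1\times\dots\times\sigma_m$ of cubes of an arbitrary complex $K$.

\begin{prop}\label{harddiscretecell}
If $m\le n+1$, then $SF(\Pi)$ deformation retracts onto $DF_m(K^{[n]})\cap\Pi$.
\end{prop}

\begin{proof}
Let $C$ be the interior of $c_1\times\dots\times c_m$, where each $c_i\subseteq\sigma_i$ is a cube of $K^{[n]}$, and let $\mathbf z$ be its barycenter. Consider a pair for which $\delta_{ij}$ is defined.

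If $c_i$ and $c_j$ are disjoint, then one of them misses $\sigma_i\cap\sigma_j$, or their projections to that face are disjoint. Either way $\delta_{ij}\ge1$ on $C$. In particular, $DF_m(K^{[n]})\cap\Pi\subseteq SF(\Pi)$.

If $c_i$ and $c_j$ meet, then each $\lambda\in E_{ij}$ vanishes somewhere on $\overline C$. On $C$, every coordinate is a constant integer or ranges over an open unit interval with integer ends. So either $\lambda<1$ on $C$, or $\lambda$ involves two nonconstant coordinates, has range $(0,2)$, and satisfies $\lambda(\mathbf z)=1$. The forms $\lambda-1$ of the second kind give property 1 of Lemma \ref{radial}.

Join $i$ to $j$ if $c_i$ meets $c_j$, and let $I$ be a component with at least two elements. For each edge $\{i,j\}$ of a spanning tree of $I$, choose a common vertex of $c_i$ and $c_j$, and connect it to $z_i$ and $z_j$ by segments of length at most $\frac12$. Discard the segments belonging to the leaves, of which there are at least two. What remains is a tree of length at most $|I|-2<n$ that meets $\sigma_i$ for every $i\in I$. By Lemma \ref{star}, these cubes $\sigma_i$ share a vertex $v_I$.

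Each $\lambda$ of the second kind has derivative $1$ along the vector with components $z_i-v_I$, where isolated indices get the component $0$. This remains true after we set to zero the coordinates that are constant on $C$. The resulting vector gives property 2.
\end{proof}

\begin{TC}
\subdivisiontext
\end{TC}

\begin{proof}
Let $m\le n+1$. We show that $DF_m(K^{[n]})\cap Z\hookrightarrow F_m(K)\cap Z$ is a homotopy equivalence for every subcomplex $Z\subseteq K^m$, by induction on the number of cubes. If $Z$ is a single closed cube, this follows from Propositions \ref{pointhardcell} and \ref{harddiscretecell}. Any other nonempty $Z$ is a union of two proper subcomplexes. These cut both spaces into closed subpolyhedra, so the gluing lemma for homotopy equivalences completes the induction.

Now let $K=[0,n]^k$ with $k\ge1$, and let $m>n+1$. The map
\[
\pi:F_m(K)\to(S^{k-1})^{m-1},\qquad \mathbf x\mapsto\Big(\frac{x_i-x_1}{\|x_i-x_1\|_2}\Big)_{i=2}^m
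\]
has a section, which places $x_1$ at the center and the other points on concentric spheres. A configuration sent to $(e_1,\dots,e_1)$ lies on a line parallel to the first axis, and at most $n+1$ points on such a line can have disjoint carriers in $K^{[n]}$. So $\pi$ is not surjective on $DF_m(K^{[n]})$. If the inclusion were a homotopy equivalence, the identity of the closed manifold $(S^{k-1})^{m-1}$ would be homotopic to a map that is not surjective, which is impossible.
\end{proof}

\section{Optimality}\label{sec:optimal}

We now show that a short essential path prevents the inclusion from being a homotopy equivalence, and we use this to find the size of the smallest models. The obstruction makes no use of curvature.

\subsection{Short essential paths}

Let $X$ be any cubulation of a closed PL manifold, with universal cover $Y$, and let $P$ be a set of vertices. Put
\[
\Delta:=X^m\setminus F_m(X\setminus P)\ \subseteq\ B:=X^m\setminus DF_m(X_P),
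\]
and let $\tilde\Delta\subseteq\tilde B$ be the preimages of these sets in $Y^m$. Homology has coefficients in $\F_2$.

\begin{lem}\label{duality}
If $DF_m(X_P)\hookrightarrow F_m(X\setminus P)$ is a homotopy equivalence, then $H_*(B,\Delta)=0$ and $H_*(\tilde B,\tilde\Delta)=0$.
\end{lem}

\begin{proof}
Let $M=X^m$, and let $\mathcal L$ be the local system $\F_2$ or $\F_2[\pi_1M]$. For compact subpolyhedra $A\subseteq M$, Poincar\'e--Lefschetz duality gives isomorphisms $H_j(M,M\setminus A;\mathcal L)\cong H^{\dim M-j}(A;\mathcal L)$ that are natural in $A$. Apply this to $A_0=DF_m(X_P)$ and to the complement $A_1\supseteq A_0$ of a small open regular neighborhood of $\Delta$. Since $A_1$ is a deformation retract of $F_m(X\setminus P)$, the inclusion $A_0\subseteq A_1$ is a homotopy equivalence. Hence $H_*(M,\Delta;\mathcal L)\to H_*(M,B;\mathcal L)$ is an isomorphism, and $H_*(B,\Delta;\mathcal L)=0$.
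\end{proof}

\begin{prop}\label{obstruction}
The inclusion $DF_m(X_P)\hookrightarrow F_m(X\setminus P)$ is not a homotopy equivalence if any of the following holds:
\begin{enumerate}
\item some essential path with both ends in $P$ has at most $m$ steps;
\item $P=\emptyset$ and some essential loop has at most $m$ steps;
\item some loop of infinite order in $\pi_1X$ has fewer than $m$ steps.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that it is one, so that $H_*(\tilde B,\tilde\Delta)=0$. We first describe a way to detect spheres in $\tilde\Delta$.

The set $\tilde\Delta$ is the locally finite union of the sets $\{y_i=\kappa y_j\}$, where $i\ne j$ and $\kappa$ is a deck transformation, and the sets $\{y_i=\tilde p\}$, where $\tilde p$ lifts a puncture. Call their nonempty intersections \emph{flats}. Let $\cQ$ be the order complex of the flats under inclusion, and let $\cQ_0$ be the order complex of the flats defined without punctures. Each flat is a copy of $Y^r$ with $r\le m-1$, the exponent $r$ drops under proper inclusion, and $r\ge1$ in $\cQ_0$. Therefore
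\[
\dim\cQ\le m-1\qquad\text{and}\qquad\dim\cQ_0\le m-2 .
\]
Lift a triangulation of $X^m$ chosen so that all flats become subcomplexes. Sending each simplex to the smallest flat containing it defines an equivariant simplicial map $f$ from the barycentric subdivision of $\tilde\Delta$ to $\cQ$.

Suppose that $\nabla$ is a simplex and that $\phi:\partial\nabla\to\tilde\Delta$ maps the $i$th facet into a flat $W_i$, where $\bigcap_iW_i=\emptyset$. For a proper face $G$, let $W_G$ be the intersection of the $W_i$ over the facets containing $G$. The order-preserving map $G\mapsto W_G$ is injective. Indeed, if $W_G\subseteq W_j$ and the $j$th facet did not contain $G$, then the vertex opposite that facet would be mapped into every $W_i$. We thus get a simplicial embedding of the subdivided sphere $\partial\nabla$ in $\cQ$. Both this embedding and $f\phi$ carry each face $G$ into the cone of flats contained in $W_G$, so they are homotopic by the carrier lemma. An embedded sphere of top dimension is nonzero in reduced homology. Hence:
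\begin{enumerate}
\item[(a)] if $\dim\nabla=m$, then $f\phi$ is nonzero in $\tilde H_{m-1}(\cQ)$;
\item[(b)] if $\dim\nabla=m-1$, and the $W_i$ and the image of $f\phi$ lie in $\cQ_0$, then $f\phi$ is nonzero in $\tilde H_{m-2}(\cQ_0)$.
\end{enumerate}

Straighten the given path, say to $\ell$ steps with vertices $v_0,\dots,v_\ell$. Let $\gamma$ be a lift, parametrized so that $\gamma(j)$ lies over $v_j$. In $X$, the carrier of the point with parameter $t$ contains $v_{\lfloor t\rfloor}$ and $v_{\lceil t\rceil}$. We say that the point \emph{occupies} these indices. Write $\nabla^q=\{0\le t_1\le\dots\le t_q\le\ell\}$.

In case 1, define $\phi:\nabla^m\to Y^m$ by $\phi(t)=(\gamma(t_1),\dots,\gamma(t_m))$. The points of a configuration in $DF_m(X_P)$ would have to occupy distinct indices among $1,\dots,\ell-1$. Since $\ell\le m$, the image of $\phi$ lies in $\tilde B$. The facets map to the flats $\{y_1=\gamma(0)\}$, $\{y_i=y_{i+1}\}$, and $\{y_m=\gamma(\ell)\}$. These have no common point, because $\gamma(0)\ne\gamma(\ell)$. By (a), the boundary of $\phi$ is nonzero in the homology of $\tilde\Delta$, yet it bounds in $\tilde B$. This is a contradiction.

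In cases 2 and 3, we may assume by case 1 that the loop misses $P$. Note that $\ell\ge3$, since loops with two steps are null-homotopic. Extend $\gamma$ to $\R$ by $\gamma(t+\ell)=\kappa\gamma(t)$, where $\kappa\ne1$ is a deck transformation, and define $\phi_s:\nabla^{m-1}\to Y^m$ by
\begin{equation}\label{sweep}
\phi_s(t):=\big(\gamma(s),\gamma(s+t_1),\dots,\gamma(s+t_{m-1})\big).
\end{equation}
We now count occupied indices modulo $\ell$. For $s=\frac12$ the first point occupies two of them, so $\phi_{1/2}$ maps into $\tilde B$ whenever $\ell\le m$. If $\ell<m$, then every $\phi_s$ maps into $\tilde B$. The facets map to the flats $\{y_i=y_{i+1}\}$ and $\{y_m=\kappa y_1\}$, which have no common point.

Let $E=\bigcup_s\phi_s(\partial\nabla^{m-1})\subseteq\tilde\Delta$. Its image in $X^m$ is a compact subpolyhedron that misses the sets $\{x_i=p\}$. We take that image to be a subcomplex of our triangulation, so that $f(E)\subseteq\cQ_0$. Let $\theta$ be the image of $[\phi_{1/2}]$ under
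\[
H_{m-1}(\tilde B,E)\cong H_{m-1}(\tilde\Delta,E)\xrightarrow{\ f_*\ }H_{m-1}(\cQ,\cQ_0).
\]
By (b), its boundary is nonzero, so $\theta\ne0$. In case 2 this is absurd, as $\cQ=\cQ_0$.

In case 3, the homotopy from $\phi_{1/2}$ to $\phi_{1/2+\ell}=\kappa\phi_{1/2}$ shows that $\theta$ is invariant under the diagonal action of $\kappa$. By the dimension bounds, $\theta$ is a finite sum of $(m-1)$-simplices of $\cQ$, uniquely determined. The smallest flat of such a simplex is a single point, so the simplex has an infinite orbit under $\kappa$. Hence $\theta=0$, again a contradiction.
\end{proof}

\begin{TA}
\closedtext
\end{TA}

\begin{TB}
\puncturedtext
\end{TB}

\begin{proof}[Proof of Theorems \ref{closed} and \ref{punctured}]
If $m<\sys(X,P)$, then $(X,P,m)$ is admissible by Proposition \ref{nosingular}, and Propositions \ref{pointhard} and \ref{harddiscrete} give the equivalence. The negative statements follow from Proposition \ref{obstruction}. Here every essential loop has infinite order, because $X$ is a finite aspherical complex.
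\end{proof}

\begin{cor}\label{wawrykow}
Let $g\ge1$ and $n\ge2$, and put $X=K_{g,0}(n)$. Each of the inclusions $DF_m(X)\hookrightarrow F_m(X)$ and $DF_m\big(K^*_{g,1}(n)\big)\hookrightarrow F_m(X\setminus\{p\})$ is a homotopy equivalence if and only if $m\le n$.
\end{cor}

\begin{proof}
The surface $X$ covers the torus $\R^2/(n+1)\Z^2$, with branching only at $p$, so it is nonpositively curved. Also $K^*_{g,1}(n)=X_{\{p\}}$. A side of one of the large squares is a loop at $p$ with $n+1$ steps, and it is essential because its image in the torus is.

A straightened loop with at most $n$ steps projects into an embedded open square of the torus containing at most one branch value. Each component of the preimage of that square is a disk, so the loop is null-homotopic. Thus $\sys(X)=\sys(X,\{p\})=n+1$, and this value is attained at $p$.
\end{proof}

\subsection{The smallest models}

We need two results from systolic geometry.
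\begin{itemize}
\item A triangulation of the closed orientable surface of genus $g\ge2$ with $t$ triangles has a non-contractible closed edge path of length $O(\sqrt{t/g}\,\log g)$. This goes back to Gromov and to Hutchinson \cite{H}; see \cite[Corollary 3.2]{CHM}.
\item For every sufficiently large $g$, some closed orientable hyperbolic surface of genus $g$ has no closed geodesic shorter than $\frac15\log g$. This is due to Buser and Sarnak \cite{BS} with an unspecified constant, and it follows as stated from \cite[Theorem 1.1]{LP}.
\end{itemize}
As in \cite{CHM}, we discretize such a hyperbolic surface by a Delaunay triangulation. We use a coarse one, so that the result is nonpositively curved.

\begin{lem}\label{largesystole}
For every sufficiently large $g$, the closed orientable surface of genus $g$ has a nonpositively curved cubulation with at most $8g$ squares and systole at least $\frac1{80}\log g$.
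\end{lem}

\begin{proof}
Take a hyperbolic surface as above, and a maximal set of points at pairwise distance at least $4$. The Delaunay cells of this set are convex polygons inscribed in circles of radius at most $4$. Cut them into triangles by diagonals. For large $g$ this gives a simplicial triangulation, with edge lengths between $4$ and $8$.

Let $AB$ be a side of a triangle with circumcenter $O$. The point $O$ lies on the perpendicular bisector of $AB$, which is at distance at least $2$ from $A$. So the angle $OAB$ is less than the angle of parallelism $2\arctan(e^{-2})<\pi/8$. Every angle of every triangle is therefore less than $\pi/4$, and every vertex has degree at least $8$. If there are $t$ triangles, Euler's formula gives $2-2g\le\frac38t-\frac12t$, so $t\le16g$.

The dual graph is cubic and has no bridges, so it has a perfect matching by Petersen's theorem. Merge the matched triangles in pairs, and regard the resulting quadrilaterals as unit squares. There are at most $8g$ of them. No two deleted edges are consecutive around a vertex, so all degrees remain at least $4$, and the complex is nonpositively curved. Each quadrilateral has hyperbolic diameter at most $16$, so an essential loop has at least $\frac1{80}\log g$ steps. For large $g$ this exceeds $2$, and we have a cube complex in our sense.
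\end{proof}

\begin{TD}
\sizetext
\end{TD}

\begin{proof}
Suppose that a cubulation $X$ with $N$ squares gives a homotopy equivalence. Euler's formula gives $N\ge2g-2\ge g$. Proposition \ref{obstruction} gives $m<\sys(X)$. Cutting each square into two triangles shows that $\sys(X)=O(\sqrt{N/g}\,\log g)$. Together these prove the lower bound.

For bounded $g$, the upper bound follows from Corollary \ref{wawrykow} with $n=m$. For large $g$, take $X$ from Lemma \ref{largesystole} and put $s=\sys(X)$. We claim that $\sys(X^{[n]})\ge n(s-1)$.

Straighten an essential loop with $\ell$ steps in $X^{[n]}$, and cut it into $\lfloor\ell/n\rfloor+1$ arcs of length less than $n$. By Lemma \ref{star}, each arc lies in the open star of a vertex of $X$. It is therefore homotopic, relative to its ends, to a pair of segments through that vertex. The two segments that meet at a cut point both lie in the carrier of that point in $X$. We obtain an essential loop in $X$ with $\lfloor\ell/n\rfloor+1$ steps, which proves the claim.

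Now let $n=\lceil(m+1)/(s-1)\rceil$. The complex $X^{[n]}$ is nonpositively curved and has systole greater than $m$, so Theorem \ref{closed} applies. It has at most $8gn^2=O(g+gm^2/\log^2g)$ squares.
\end{proof}

\section{Remarks and Future Directions}\label{sec:remarks}

We finish by examining the hypotheses of our theorems.

\subsection{Positive curvature}

By Proposition \ref{obstruction}, the condition $m<\sys(X)$ is necessary for every cubulation of a closed PL manifold. It is not sufficient in that generality, even for tori.

\begin{prop}\label{bulb}
There are cubulations $X$ of the torus with arbitrarily large systole for which $DF_4(X)\hookrightarrow F_4(X)$ is not a homotopy equivalence.
\end{prop}

\begin{proof}
Remove an open square from the flat $N\times N$ torus, where $N\ge4$. Remove the central open square of one face of $\partial[0,3]^3$. Glue the two boundaries to form $X$. There is a homeomorphism from $X$ to the flat torus that carries each square into a square, so $\sys(X)\ge N$.

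Let $v_i$, for $i\in\Z/4$, be the vertices of the gluing circle, and let $e_i=[v_{i-1},v_i]$. Let $U\subseteq X^4$ be the open set on which the carrier of $x_i$ contains $e_i$ for each $i$. It misses $\Delta$. Let $\beta_i$ be the function that is bilinear on each square, equals $1$ at $v_i$, and vanishes at the other vertices. Put $\psi_i(\mathbf x)=\beta_i(x_i)\beta_i(x_{i+1})$.

Squares containing $e_i$ and $e_{i+1}$, respectively, meet only at $v_i$, and squares containing $e_i$ and $e_{i+2}$ are disjoint. Hence a point of $\overline U$ lies in $B$ exactly when some $\psi_i$ is positive, and it lies in $U$ exactly when all are. So $(\psi_i/\sum_j\psi_j)_i$ defines a continuous map from $B$ to the $3$-simplex with its boundary collapsed, sending $B\setminus U$ to the base point.

Formula \eqref{sweep} with $s=\frac12$, applied to the gluing circle in $X$ itself, gives a relative $3$-cycle of $(B,\Delta)$. On its part in $U$, let $u_i\in(0,1)$ be the position of $x_i$ along $e_i$. Then $u_1=\frac12$ and $\psi_i=u_i(1-u_{i+1})$.

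If all the $\psi_i$ equal some $c>0$, then $u_{i+1}=1-c/u_i$. This is an increasing function of $u_i$, so the periodic sequence $(u_i)$ is constant, and all $u_i$ equal $\frac12$. At that point $d\psi_i=\frac12(du_i-du_{i+1})$, so the barycenter of the simplex is a regular value with exactly one preimage. Therefore $H_3(B,\Delta)\ne0$, and Lemma \ref{duality} finishes the proof.
\end{proof}

\subsection{What remains open}

Theorem \ref{punctured} leaves one value undecided, namely $m=\sys(X,P)$ when $P\ne\emptyset$ and every shortest essential path is a loop missing $P$. Also, our negative results concern the inclusion map; they do not address the existence of some other homotopy equivalence.

The conditions of Theorem \ref{general} are not necessary in general. For example, the boundary of $K^*_{g,1}(n)$ is a non-contractible loop in that complex whose length does not depend on $n$, yet the complex models $n$ points.

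\begin{question}
Is there a combinatorial criterion, both necessary and sufficient, for $DF_m(X)\hookrightarrow F_m(X)$ to be a homotopy equivalence when $X$ is an arbitrary nonpositively curved cube complex?
\end{question}

\end{document}
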